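\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sep}{\operatorname{sep}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Wild Covers and Field Arithmetic]{Some Applications of Wild Covers of the Line to Field Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field of characteristic $p$ with finitely generated absolute Galois group.
If $K$ is perfect, then every pointed curve which covers the line with geometric monodromy a $p$-group
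has infinitely many $K$-points.  If $K$ is not locally finite, then an abelian variety over $K$ has infinite
rank whenever it receives, over $\bar K$, a non-constant map from a Galois cover of the line whose group is the
product of a $p$-group and an abelian group.  In characteristic $2$, this includes every non-zero abelian variety of
dimension at most three.  The main tool is an estimate for the rank of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is a conjecture of Larsen \cite{Larsen,IL-survey}.

\begin{conj}
\label{Conjecture}
Suppose that the field $K$ is not locally finite and that $G_K:=\Gal(K^{\sep}/K)$ is topologically finitely generated.
Then $A(K)\otimes\bbQ$ is infinite-dimensional for every non-zero abelian variety $A/K$.
\end{conj}

By work of Frey and Jarden \cite{FJ}, the conclusion holds almost surely for the fixed field of finitely many random
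automorphisms of the separable closure of an infinite finitely generated field.
Im and Larsen \cite{IL-cyclic} proved it when $G_K$ is procyclic and the characteristic is not $2$.
For elliptic curves over global fields there are arithmetic approaches, through Heegner points \cite{BI,CI} and,
conditionally, through root numbers \cite{DD}.
The work closest to ours is combinatorial.
In \cite{IL-HJ}, Im and Larsen deduced from the Hales-Jewett theorem that the conjecture holds, in characteristic other than $2$,
when $A$ receives a non-constant $K$-morphism from a curve $y^2=(x-a_1)\cdots(x-a_{2g+2})$ with distinct $a_i\in K$.
By taking traces, they have since proved it for all elliptic curves in characteristic zero \cite{IL-elliptic}.
They note there that a new idea seems to be needed from dimension three on, because a very general
complex abelian variety of dimension at least three contains no hyperelliptic curve \cite{Pirola}.

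In this paper we treat non-abelian covers of the line in characteristic $p$.
Theorem~\ref{Main} proves Conjecture~\ref{Conjecture} for every $A$ which receives a non-constant map from a Galois cover
of $\bbP^1$ with group $P\times C$, where $P$ is any $p$-group and $C$ is abelian.
The cover and the map need only exist over $\bar K$, and no characteristic is excluded.
The main theorem of \cite{IL-HJ} is a special case, with $P=1$ and $|C|=2$.
In characteristic $2$ there are enough such covers to prove the conjecture for all abelian varieties of dimension at most three
(Corollary~\ref{Threefolds}).
The full conjecture remains open.  In particular, in characteristic zero we do not get beyond abelian covers.

Junker and Koenigsmann \cite{JK} have made a stronger conjecture: an infinite field $K$ with $G_K$ finitely generated
should be \emph{ample}, so that a smooth curve with one $K$-point has infinitely many.
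(See \cite{FP,FP2} for the fact that this implies Conjecture~\ref{Conjecture}.)
It is known for the split hyperelliptic curves above \cite{IL-HJ}, and for genus one in characteristic zero \cite{IL-elliptic}.
For perfect $K$ of characteristic $p$, we prove it for all covers of the line whose geometric monodromy group is a $p$-group,
with no rationality condition on the branch points (Theorem~\ref{Density}).
In characteristic $2$, this includes all hyperelliptic curves, and hence all curves of genus $2$.

The proof begins by collapsing the branch points with an additive polynomial, a device familiar from
Belyi's theorem in positive characteristic (see \cite{Kedlaya}).  What remains is a tower of equations of Artin-Schreier type over $\bbG_m$.
We then construct a function on $K^\times$, built from multi-additive forms, which is non-zero at $1$ and is supported on points that lift to the tower.
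Such a function gives rise to matrices of small rank, and therefore cannot be supported at $1$ alone.
This last step is in the spirit of the lemma of Croot, Lev, and Pach \cite{CLP}.
The treatment of the tame factor $C$ is taken from \cite{IL-HJ}, and the use of traces from \cite{IL-elliptic}.

\section{Density for nilpotent covers}

Throughout this section, $K$ is an infinite field of characteristic $p\ge 0$, and $G_K$ is topologically finitely generated.
We use the last hypothesis only to know that $H^1(G_K,V)$ is finite for every finite $G_K$-module $V$.
When $p=0$, a $p$-group means the trivial group, and every positive integer counts as prime to $p$.

A \emph{cover} is a finite \'etale morphism $X\to U$, where $U$ is a dense open subset of $\bbP^1_K$; we allow $X$ to be disconnected.
Its \emph{monodromy group} is the group of permutations of a geometric fiber induced by $\pi_1(U_{K^{\sep}})$.
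We call a $K$-variety $X$ \emph{abundant} if there are $K$-morphisms
$$T\longleftarrow W\longrightarrow X,$$
where $T$ is a dense open subset of $\bbA^1_K$, the map $W\to T$ is finite \'etale and surjective on $K$-points,
and $W\to X$ is quasi-finite.  An abundant variety has infinitely many $K$-points.
If $X$ is abundant and $X\to X'$ is quasi-finite, then $X'$ is abundant.

We call a function $K^\times\to K$ \emph{polyadditive} if it is a finite sum of functions
\begin{equation}
\label{term}
y\mapsto \Lambda(y^{j_1},\ldots,y^{j_m}),
\end{equation}
where $m\ge 0$, the $j_\nu$ are integers, and $\Lambda\colon K^m\to K$ is additive in each variable.
The polyadditive functions form a ring containing $K[y,y^{-1}]$.
If $F$ is polyadditive and $s\colon K\to K$ is any additive map, then $s\circ F$ is polyadditive.

\begin{prop}
\label{Matrix}
Suppose $p>0$, and let $F$ be a polyadditive function with $F(1)\neq 0$.
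Then there are a dense open $T\subset \bbA^1_K$ and a finite set $R$ of non-constant morphisms $T\to\bbG_m$
such that for every $t\in T(K)$, some $r\in R$ satisfies $F(r(t))\neq 0$.
\end{prop}

\begin{proof}
Write $F$ as a sum of $h$ terms \eqref{term}, each with at most $m$ variables and with all $|j_\nu|\le J$.
Choose $N$ so large that
$$h(2JN^2+1)^m<2^N.$$
Let $M$ be a product of $N$ monic irreducible polynomials over $\bbF_p$, of degrees $1,2,\ldots,N$,
and let $B$ be the set of monic divisors of $M$.  Then $\deg M\le N^2$ and $|B|=2^N$.
Let $T$ be the complement of the zeros of $M$, and let
$$R:=\{b/b'\mid b,b'\in B,\ b\neq b'\}.$$

Fix $t\in T(K)$.  For $b\in B$ and $|j|\le J$, the product $b^jM^J$ is a polynomial of degree at most $2JN^2$.  Hence
$$b(t)^j=\sum_{i=0}^{2JN^2}c_{i,j}(b)\,t^iM(t)^{-J},\qquad c_{i,j}(b)\in\bbF_p.$$
An additive map is $\bbF_p$-linear, so the value of \eqref{term} at $y=b(t)/b'(t)$ is
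$$\sum_{i_1,\ldots,i_m}\Bigl(\prod_{\nu=1}^m c_{i_\nu,j_\nu}(b)\Bigr)
\Lambda\Bigl(\frac{t^{i_1}}{M(t)^Jb'(t)^{j_1}},\ldots,\frac{t^{i_m}}{M(t)^Jb'(t)^{j_m}}\Bigr).$$
Each summand is a function of $b$ times a function of $b'$.  Therefore the matrix
$$\Bigl(F\bigl(b(t)/b'(t)\bigr)\Bigr)_{b,b'\in B}$$
has rank at most $h(2JN^2+1)^m<|B|$ over $K$.
Its diagonal entries all equal $F(1)\neq 0$, so it must have a non-zero entry off the diagonal.
\end{proof}

\begin{prop}
\label{Tower}
Suppose $p>0$.  Let $Z\subset\bbG_m\times\bbA^n$ be defined by equations
\begin{equation}
\label{equations}
\phi_i(w_i)=g_i(y,w_1,\ldots,w_{i-1}),\qquad 1\le i\le n,
\end{equation}
where each $\phi_i$ is a separable additive polynomial over $K$, and $g_i\in K[y^{\pm1},w_1,\ldots,w_{i-1}]$.
If $Z$ has a $K$-point with $y=1$, then $Z$ is abundant.
\end{prop}

\begin{proof}
Translating the $w_i$, we may assume that the point is $(1,0,\ldots,0)$.  Thus $g_i(1,0,\ldots,0)=0$.
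The $\bbF_p$-vector space $K/\phi_i(K)$ embeds in $H^1(G_K,\ker\phi_i)$, so it is finite.
Choose finitely many additive maps $\psi_{i,\nu}\colon K\to\bbF_p$ with common kernel $\phi_i(K)$.
Choose also an additive map $s_i\colon K\to K$ such that $\phi_i(s_i(a))=a$ for all $a\in\phi_i(K)$.

Define functions $u_i,v_i\colon K^\times\to K$ recursively by
$$u_i(y):=g_i\bigl(y,v_1(y),\ldots,v_{i-1}(y)\bigr),\qquad v_i(y):=s_i(u_i(y)).$$
By induction on $i$, they are polyadditive and vanish at $y=1$.  So
$$F(y):=\prod_{i,\nu}\bigl(1-\psi_{i,\nu}(u_i(y))^{p-1}\bigr)$$
is polyadditive, and $F(1)=1$.
If $F(y)\neq 0$, then $u_i(y)\in\phi_i(K)$ for all $i$, and so $(y,v_1(y),\ldots,v_n(y))\in Z(K)$.

Let $T$ and $R$ be given by Proposition~\ref{Matrix}, and let $W$ be the disjoint union of the pullbacks of
the finite \'etale map $Z\to\bbG_m$ along the morphisms $r\in R$.
Then $W\to T$ is finite \'etale and surjective on $K$-points.
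As each $r$ is non-constant, $W\to Z$ is quasi-finite.
\end{proof}

\begin{prop}
\label{Wild}
Let $X\to U$ be a cover whose monodromy group is a $p$-group, and assume that all points of $\bbP^1\setminus U$ are defined over $K^{\sep}$.
If $X(K)\neq\emptyset$, then $X$ is abundant.
\end{prop}

\begin{proof}
If $p=0$, the component of $X$ through a $K$-point is isomorphic to $U$, so assume $p>0$.
Fix $Q\in X(K)$, and choose a coordinate $x$ on $\bbP^1$ such that $Q$ lies over $x=\infty$.
Let $\beta_1,\ldots,\beta_k\in K^{\sep}$ be the points of $\bbP^1\setminus U$; shrinking $U$, we may assume $k\ge 1$.
For each non-zero $(n_i)\in\bbF_p^k$, the rational function $\sum_i n_i/(\beta_i-c)$ of $c$ is non-zero.
We can therefore choose $c\in K$, distinct from the $\beta_i$, such that the elements $\alpha_i:=1/(\beta_i-c)$ are linearly independent over $\bbF_p$.
In the coordinate $w_1:=1/(x-c)$, the point $Q$ lies over $0$, and $\bbP^1\setminus U=\{\alpha_1,\ldots,\alpha_k\}$.

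The differences $\alpha_i-\alpha_j$ generate a finite $G_K$-stable subgroup $V$ of $K^{\sep}$, which does not contain $\alpha_1$.
Thus $\phi_1(w):=\prod_{v\in V}(w-v)$ is a separable additive polynomial over $K$, and it takes the same non-zero value $\gamma$ at all the $\alpha_i$.
This value is $G_K$-invariant, so $\gamma\in K^\times$.  The curve
$$Z_1:=\{(y,w_1)\in\bbG_m\times\bbA^1\mid \phi_1(w_1)=\gamma(1-y)\}$$
is identified by $w_1$ with $\bbA^1\setminus(\alpha_1+V)$.  This is an open subset of $U$, and it contains the point $w_1=0$, at which $y=1$.

This point splits the \'etale fundamental group of $Z_1$ as $\Pi=\Delta\rtimes G_K$, where $\Delta$ is the geometric fundamental group.
The group $\Pi$ acts on the geometric fiber of $X$ over $w_1=0$.  The subgroup $G_K$ fixes $Q$, and $\Delta$ acts through a $p$-group $P$.
Let
$$\Delta=\Delta_1\supset\Delta_2\supset\cdots\supset\Delta_n$$
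be the inverse image of the Frattini series of $P$, so that $\Delta/\Delta_n=P$.
Each $\Delta_i$ is normal in $\Pi$, and $V_i:=\Delta_i/\Delta_{i+1}$ is a finite $\bbF_p[G_K]$-module.
The open subgroups $\Pi_i:=\Delta_i\rtimes G_K$ define a tower of finite \'etale maps
$$Z_n\to\cdots\to Z_2\to Z_1,$$
and $Z_n$ has a $K$-point with $y=1$.
As $\Pi_n$ fixes $Q$, there is a $U$-morphism $Z_n\to X$.  It is quasi-finite, so it suffices to show that $Z_n$ is abundant.

On $\Pi_i/\Pi_{i+1}=V_i$, the group $\Delta_i$ acts by translations and $G_K$ acts linearly.
Hence $Z_{i+1}\to Z_i$ is a torsor under the finite \'etale $K$-group $V_i$.
Let $L/K$ be a finite Galois extension such that $G_L$ acts trivially on $V_i$.
By the normal basis theorem, and because $K$ is infinite, $L$ is a free $\bbF_p[\Gal(L/K)]$-module of infinite rank.
Every finite module over this group ring embeds in a free module of finite rank, so we may regard $V_i$ as a Galois submodule of $L$.
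Setting $\phi_{i+1}(w):=\prod_{v\in V_i}(w-v)$, we obtain an exact sequence of \'etale sheaves
$$0\to V_i\to\bbG_a\xrightarrow{\phi_{i+1}}\bbG_a\to 0.$$
As $Z_i$ is affine, $H^1(Z_i,\bbG_a)=0$.
So $Z_{i+1}$ is defined over $Z_i$ by an equation $\phi_{i+1}(w_{i+1})=g_{i+1}$, where $g_{i+1}$ is a regular function on $Z_i$.
By induction, $Z_n$ is of the form \eqref{equations}, and Proposition~\ref{Tower} applies.
\end{proof}

We now allow an abelian factor of order prime to $p$.  The use of the Hales-Jewett theorem below follows \cite[Proposition~2]{IL-HJ}.

\begin{prop}
\label{Nilpotent}
Let $X\to U$ be a cover with monodromy group $P\times C$, where $P$ is a $p$-group and $C$ is abelian of order prime to $p$.
Assume that all points of $\bbP^1\setminus U$ are defined over $K^{\sep}$, and that those whose inertia groups have non-trivial image in $C$ are defined over $K$.
If $X(K)\neq\emptyset$, then $X$ is abundant.
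\end{prop}

\begin{proof}
By Proposition~\ref{Wild}, we may assume $C\neq 1$.
Choose the coordinate $x$ so that $X$ has a $K$-point over $x=\infty$, and use $\infty$ to write $\pi_1(U)=\Delta\rtimes G_K$.
The kernels $\Delta_P$ of $\Delta\to P$ and $\Delta_C$ of $\Delta\to C$ are normal in $\pi_1(U)$.
Let $Z_P$ and $Z_C$ be the covers of $U$ defined by $\Delta_P\rtimes G_K$ and $\Delta_C\rtimes G_K$.
Both have $K$-points over $\infty$, and there is a $U$-morphism $Z_P\times_UZ_C\to X$.

Let $a_1,\ldots,a_k\in K$ be the branch points of $Z_C$, and let $n$ be the exponent of $C$.
The cover $Y\to U$ defined by
$$y_i^n=\frac{x-a_i}{x-a_1},\qquad 2\le i\le k,$$
is geometrically the maximal abelian cover of exponent $n$ unramified outside the $a_i$, and it has a $K$-point over $\infty$.
It therefore corresponds to $\Delta'\rtimes G_K$ for some $\Delta'\subset\Delta_C$, and so it maps to $Z_C$.
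We conclude that $x\in U(K)\cap K$ lifts to $X(K)$ provided that it lifts to $Z_P(K)$ and satisfies
\begin{equation}
\label{mono}
x-a_1\equiv\cdots\equiv x-a_k \pmod{(K^\times)^n}.
\end{equation}

The group $K^\times/(K^\times)^n=H^1(G_K,\mu_n)$ is finite.
By the Hales-Jewett theorem \cite{HJ}, there exists $N$ such that every coloring of $\{1,\ldots,k\}^N$ by this group has a monochromatic combinatorial line.
Choose $b_1,\ldots,b_N\in K$ with no vanishing non-empty subsum.
Let $E$ be the finite set of all sums $\sum_i b_ia_{j_i}$.
For $c\in K\setminus E$, color the word $(j_1,\ldots,j_N)$ by the class of $c-\sum_ib_ia_{j_i}$.
Along a combinatorial line $\ell$, these elements are $c-r_\ell-s_\ell a_j$, $1\le j\le k$,
where $r_\ell\in K$ and $s_\ell\in K^\times$ depend only on $\ell$.
Set $\lambda_\ell(c):=(c-r_\ell)/s_\ell$.  If $\ell$ is monochromatic, then $x=\lambda_\ell(c)$ satisfies \eqref{mono}.

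Each $\lambda_\ell$ is an automorphism of $\bbP^1$ fixing $\infty$.
Let $X_1$ be the fiber product of all the pullbacks $\lambda_\ell^*Z_P$ over $U_1:=\bigcap_\ell\lambda_\ell^{-1}(U)$.
Its monodromy group is a $p$-group, and it has a $K$-point over $\infty$.
Proposition~\ref{Wild} provides a diagram $T\leftarrow W_1\to X_1$ as in the definition of abundance.
Let $c\colon W_1\to U_1$ be the composite map.  After shrinking $T$, we may assume that the image of $c$ avoids $E\cup\{\infty\}$.
Let $W$ be the disjoint union, over all $\ell$, of the pullbacks of $X\to U$ along $\lambda_\ell\circ c$.
Then $W$ is finite \'etale over $T$ and quasi-finite over $X$.

Every $t\in T(K)$ lifts to some $w\in W_1(K)$.
All of the points $\lambda_\ell(c(w))$ lift to $Z_P(K)$, and at least one of them satisfies \eqref{mono}.
That one lifts to $X(K)$, so $t$ lifts to $W(K)$.
\end{proof}

Over a perfect field, the rational point of a cover with $p$-group monodromy may lie in a ramified fiber.

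\begin{thm}
\label{Density}
Let $K$ be an infinite perfect field of characteristic $p>0$ with $G_K$ finitely generated.
Let $X/K$ be a smooth geometrically connected curve with a non-constant separable $K$-morphism to $\bbP^1$
whose geometric monodromy group is a $p$-group.  Then $X(K)$ is either empty or infinite.
\end{thm}

\begin{proof}
We may assume that $X$ is projective and has a $K$-point $Q$.
Write $K(X)=K(x)[Y]/(h(x,Y))$, where $x$ is the given morphism and $h\in K[x,Y]$ is monic and separable in $Y$.
Let $E$ be the completion of $K(X)$ at $Q$.  Its residue field is $K$, so we have a surjection $G_E\to G_K$, denoted $g\mapsto\bar g$.
Let $\rho\colon G_E\to D$ be the action on the roots of $h(x,Y)$, with $D$ its image.
The image $I\subset D$ of the inertia group is contained in the geometric monodromy group, so it is a $p$-group.

As $G_K$ has $p$-cohomological dimension at most $1$, the induced map $G_K\to D/I$ lifts to a continuous homomorphism $s\colon G_K\to D$
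\cite[I.3.4, II.2.2]{Serre}.  Consider the open subgroup
$$H:=\{g\in G_E\mid \rho(g)=s(\bar g)\}.$$
Any $g\in G_E$ can be multiplied into $H$ by an element of the inertia group, so $H$ surjects onto $G_K$.
Since $K$ is perfect, the fixed field of $H$ has residue field $K$, and is thus of the form $K((z))$.
Let $\xi\in K((z))$ be the image of $x$.
The polynomial $h(\xi,Y)$ has a root in $K((z))$.  Its splitting field is unramified over $K((z))$, because $\rho|_H$ factors through $G_K$.

By Krasner's lemma, the \'etale algebra $K((z))[Y]/(h(\xi,Y))$ is unchanged up to isomorphism if we replace $\xi$ by a sufficiently close
non-constant Laurent polynomial $\xi_0\in K[z^{\pm1}]$.
Let $X'$ be the normalization of the $z$-line in $K(z)[Y]/(h(\xi_0,Y))$.
It is \'etale over $z=0$ and has a $K$-point there.
Its geometric monodromy group is a subgroup of that of $X$.
By Proposition~\ref{Wild}, $X'(K)$ is infinite.
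The natural map $X'\to X$ is finite, so $X(K)$ is infinite.
\end{proof}

The monodromy group of a composite of double covers is a $2$-group, so we obtain the following.

\begin{cor}
Let $K$ be an infinite perfect field of characteristic $2$ with $G_K$ finitely generated.
Let $X/K$ be a smooth geometrically connected curve obtained from $\bbP^1_K$ by a sequence of separable double covers.
If $X(K)\neq\emptyset$, then $X(K)$ is infinite.
In particular, every hyperelliptic curve with a $K$-point has infinitely many.
\end{cor}

\section{Infinite rank for Jacobians of nilpotent covers}

We first show that abundance of an abelian variety descends from finite extensions and forces infinite rank.
Neither fact requires a hypothesis on $G_K$.

\begin{prop}
\label{Trace}
Let $A$ be an abelian variety over an infinite field $K$, and let $L/K$ be a finite separable extension.
If $A_L$ is abundant over $L$, then $A$ is abundant over $K$.
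\end{prop}

\begin{proof}
Let $T\leftarrow W\xrightarrow{f}A_L$ be as in the definition, and let $\Res$ denote Weil restriction from $L$ to $K$.
Then $\Res T$ is a dense open subset of the affine space $\Res\bbA^1$, and $\Res W\to\Res T$ is finite \'etale and surjective on $K$-points.
Let $g\colon\Res W\to A$ be $\Res f$ followed by the trace.  Over $\bar K$, it is the map
$$\prod_\sigma W^\sigma\to A,\qquad (w_\sigma)_\sigma\mapsto\sum_\sigma f^\sigma(w_\sigma),$$
where $\sigma$ ranges over the $K$-embeddings of $L$ in $\bar K$.
Each geometric component of $\Res W$ is a product of curves on which the $f^\sigma$ are non-constant, so $g$ is non-constant on it.

Fix $\theta_0\in(\Res T)(K)$, and let $S$ be the finite set of values of $g$ on the geometric fiber over $\theta_0$.
Then $g^{-1}(S)$ is closed and nowhere dense, and hence so is its image in $\Res T$.
Choose $\theta_1\in(\Res T)(K)$ outside this image.
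Let $T'\subset\bbA^1_K$ be the inverse image of $\Res T$ under $u\mapsto(1-u)\theta_0+u\theta_1$, and let $W'\to T'$ be the pullback of $\Res W\to\Res T$.
It is finite \'etale and surjective on $K$-points.
Each geometric component of $W'$ has a point over $0$ and a point over $1$, and $g$ takes different values at these points.
So $W'\to A$ is quasi-finite.
\end{proof}

We need the following finiteness result \cite[Proposition~6]{IL-HJ}.
If $A$ is an abelian variety over a finitely generated field $k$ and $d$ is a positive integer,
then only finitely many torsion points of $A(k^{\sep})$ have degree at most $d$ over $k$.

\begin{prop}
\label{Rank}
An abundant abelian variety $A$ over a field $K$ which is not locally finite has infinite rank over $K$.
\end{prop}

\begin{proof}
Let $T\leftarrow W\xrightarrow{f}A$ be as in the definition, and let $d$ be the degree of $W\to T$.
Suppose the rank is finite.
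Choose an infinite finitely generated subfield $k\subset K$ over which the diagram is defined, and such that $A(k)\otimes\bbQ=A(K)\otimes\bbQ$.
Let $W_1,\ldots,W_r$ be the connected components of $W$ over $k$, and let $d_i$ be the degree of $W_i\to T$.
Summing $f$ over the fibers of $W_i\to T$ gives a morphism $T\to A$.  As $T$ is rational, this morphism is a constant $e_i$.
Let $\Theta$ be the finite set of torsion points in $A(k^{\sep})$ of degree at most $d^2$ over $k$.

The field $k$ is Hilbertian \cite[Theorem~13.4.2]{FriedJarden}.
So there are infinitely many $t\in T(k)$ over which the fiber of each $W_i$ is a single $G_k$-orbit.
Given such a $t$, lift it to $w\in W(K)$, say $w\in W_i(K)$.
A positive multiple of $f(w)$ lies in $A(k)$.
Hence $f(w)-f(w')$ is torsion for every conjugate $w'$ of $w$ over $k$, and so it lies in $\Theta$.
Summing over $w'$, we see that $d_if(w)-e_i$ is a sum of $d_i$ elements of $\Theta$.
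This confines $f(w)$ to a finite set independent of $t$.
As $f$ is quasi-finite, there are only finitely many possibilities for $w$, and hence for $t$, a contradiction.
\end{proof}

The next proposition lets us construct covers in characteristic $p$ by reduction from characteristic zero.

\begin{prop}
\label{Reduction}
Let $R$ be a complete discrete valuation ring with fraction field $F$ and algebraically closed residue field $\Omega$ of characteristic $p>0$.
Let $\cA/R$ be an abelian scheme.
If $\cA_{\bar F}$ receives a non-constant map from a Galois cover of $\bbP^1_{\bar F}$ whose group is a $p$-group,
then $\cA_\Omega$ receives one from a Galois cover of $\bbP^1_\Omega$ whose group is a $p$-group.
\end{prop}

\begin{proof}
After a finite extension of $F$, we have a non-constant map $f\colon X\to\cA_F$, where $F(X)/F(x)$ is Galois with group a $p$-group.
The closure $D$ of $f(X)$ in $\cA$ is flat and proper over $R$, so its special fiber has dimension $1$.
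Let $\eta$ be the generic point of a component of this fiber.
By the Krull-Akizuki theorem, the one-dimensional local ring $\cO_{D,\eta}$ is dominated by a discrete valuation ring $\cO$ of $F(X)$
whose residue field $\kappa$ is finite over that of $\eta$.
Thus $\kappa$ is the function field of a curve over $\Omega$ with a non-constant map to $\cA_\Omega$.

Let $\kappa_0$ be the residue field of $\cO\cap F(x)$.
The extension $\kappa/\kappa_0$ is finite and normal, and $P:=\Aut(\kappa/\kappa_0)$ is a quotient of the decomposition group, hence a $p$-group.
Since $\kappa_0$ is transcendental over the algebraically closed field $\Omega$, the ruled residue theorem \cite{Ohm} gives $\kappa_0=\Omega(u)$.
The fixed field $\kappa^P$ is purely inseparable over $\Omega(u)$, so it equals $\Omega(u^{1/p^e})$ for some $e\ge 0$.
Thus $\kappa$ is a Galois extension of a rational function field, with group $P$.
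\end{proof}

\begin{thm}
\label{Main}
Let $K$ be a field of characteristic $p\ge 0$ which is not locally finite, with $G_K$ finitely generated, and let $A/K$ be an abelian variety.
Let $X$ be a smooth projective connected curve over $\bar K$ which is a Galois branched cover of $\bbP^1$ with group $P\times C$,
where $P$ is a $p$-group and $C$ is abelian.
If there is a non-constant morphism $\phi\colon X\to A_{\bar K}$, then $A$ has infinite rank over $K$.
\end{thm}

\begin{proof}
Moving the $p$-part of $C$ into $P$, we may assume that $|C|$ is prime to $p$.
Passing to the perfect closure does not change $G_K$.
Nor does it change the rank: multiplication by $p^e$ factors through the $e$th Frobenius, and so it maps $A(K^{1/p^e})$ into $A(K)$.
We may therefore assume that $K$ is perfect.

Let $U\subset\bbP^1$ be the complement of the branch locus, and let $X^\circ$ be its inverse image in $X$.
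Choose a finite extension $L/K$ over which the cover, the map $\phi$, all the branch points, and some point of $X^\circ$ are defined.
The group $G_L$ is open in $G_K$, so it is finitely generated.
By Proposition~\ref{Nilpotent}, $X^\circ$ is abundant over $L$.
As $\phi$ is quasi-finite, $A_L$ is abundant over $L$.
The theorem now follows from Propositions~\ref{Trace} and~\ref{Rank}.
\end{proof}

\begin{cor}
\label{Threefolds}
Let $K$ be a field of characteristic $2$ which is not locally finite, with $G_K$ finitely generated.
Then every non-zero abelian variety $A/K$ of dimension at most $3$ has infinite rank over $K$.
More generally, this holds whenever $A_{\bar K}$ has a simple factor of dimension at most $3$.
\end{cor}

\begin{proof}
Let $B$ be a simple factor of $A_{\bar K}$ of dimension at most $3$.
Replacing $B$ by an isogenous variety, we may assume that it is principally polarized \cite[\S23]{Mumford}.
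There is a homomorphism $B\to A_{\bar K}$ with finite kernel.
By Theorem~\ref{Main}, it therefore suffices to find a non-constant map to $B$ from a Galois cover of the line whose group is a $2$-group.
If $\dim B\le 2$, then $B$ is the Jacobian of a curve of genus $1$ or $2$ \cite{OU}, and such a curve is a separable double cover of the line.

Let $\dim B=3$.  In characteristic zero, a double cover $Y$ of an elliptic curve with six branch points has a Prym variety of dimension $3$,
with a polarization of type $(1,1,2)$.
The resulting map between $6$-dimensional moduli spaces is birational \cite{MN}.
The moduli spaces of threefolds of types $(1,1,1)$ and $(1,1,2)$ are related by a finite isogeny correspondence.
So in characteristic zero, every principally polarized threefold outside a proper closed subset $Z$ of the moduli space is geometrically
isogenous to such a Prym variety, and receives a non-constant map from $Y$.
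The curve $Y$ is obtained from the line by two double covers, so its Galois closure over the line has a $2$-group as Galois group.

The moduli scheme of principally polarized threefolds with full level $3$ structure is smooth of relative dimension $6$ over $\bbZ[1/3]$
\cite[Chapter~I, \S4]{FC}.
Let $R$ be the ring of Witt vectors of $\bar K$.
In \'etale coordinates at a point representing $B$, the lifts of that point to $R$ are parametrized by $(2R)^6$, which is Zariski dense in affine $6$-space
over the fraction field of $R$.
Hence $B$ lifts to an abelian scheme over $R$ whose generic fiber lies outside $Z$.
Proposition~\ref{Reduction} now provides the required cover.
\end{proof}

The covers used here for threefolds in characteristic zero have dihedral monodromy of order $8$.
When $p\neq 2$, such covers are both tame and non-abelian, and our method does not apply to them.

\end{document}
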